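\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textbf{\arabic*.},leftmargin=0.8cm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\ECH}{\mathrm{ECH}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

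\begin{document}
\title[The Tame and Alternative ECH Capacities]{The Tame and Alternative ECH Capacities\\ of Symplectic 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the alternative ECH capacities of every symplectic 4-manifold equal Beiner's tame capacities. The reason is an approximation theorem: given a tame almost-complex structure $J$, there is a sequence of structures compatible with the same symplectic form whose curves of bounded area accumulate only on $J$-holomorphic curves. We deduce that the capacities are infinite whenever the symplectic form lies on a suitable line of symplectic forms. This decides their finiteness for all symplectic forms taming a compact complex surface, and gives Liouville domains with infinite alternative capacities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

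\subsection{Results on the tame capacities}
Let $(X,\w)$ be a symplectic 4-manifold. Hutchings' \emph{alternative ECH capacity} $c_k^\Alt(X,\w)$ is the least amount of energy that guarantees a $J$-holomorphic curve through any $k$ points, for every $\w$-compatible $J$ \cite{HutAlt}. Enumerative invariants bound these numbers from above, and embeddings and index formulas bound them from below. To show that a capacity is infinite is a different kind of problem. One has to exhibit almost-complex structures with no curves of bounded energy through a point, including curves that would cancel in any count.

Beiner \cite{Bei} found the first examples with infinite capacities, answering a question of Hutchings \cite[Rem.~3.11]{Hut26}. They are closed, and their symplectic forms are irrational. He also defined \emph{tame capacities}
\[c_k^\tame(X,\w)\geq c_k^\Alt(X,\w)\]
by letting $J$ range over all $\w$-tame structures, and showed that these are infinite for K\"ahler surfaces with $b_2^+>1$. The structures he uses, due to Lee and Parker \cite{LP}, are never $\w$-compatible. It was therefore left open whether the alternative capacities of these surfaces are infinite \cite[\S3.3]{Bei}. We show that the two sequences of capacities never differ.

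\begin{maintheorem}\label{thm:equal}
For every symplectic 4-manifold $(X,\w)$ and every $k$,
\[c_k^\Alt(X,\w)=c_k^\tame(X,\w).\]
\end{maintheorem}

The compatible structures form a closed, nowhere dense subset of the tame ones, so Theorem~\ref{thm:equal} cannot be proved by a small perturbation. Nor does it follow from the recently announced solution of Donaldson's tamed-to-compatible question \cite{OAI}, since a tame $J$ need not be compatible with any form in the class $[\w]$ (Remark~\ref{rmk:class}). Instead, we imitate $J$ by compatible structures that oscillate more and more rapidly. The terminology in the next statement is reviewed in Section~\ref{sec:defs}. It applies in particular to closed manifolds, for which $\widehat X=X$.

\begin{maintheorem}\label{thm:approx}
Let $(X,\w)$ be an admissible symplectic 4-manifold and let $J\in\cJ^\tame(X,\w)$. There is a uniformly bounded sequence of compatible structures $J_n\in\cJ(X,\w)$, equal to $J$ on the cylindrical ends, with the following property. Every sequence of proper $J_n$-holomorphic curves in $\widehat X$ with locally bounded symplectic area has a subsequence that converges, as currents and as point sets, to a proper $J$-holomorphic curve.
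\end{maintheorem}

No bound on genus and no transversality is assumed. To construct $J_n$, we choose a fine finite web of $J$-holomorphic disks running in many directions. We bend the disks near their crossings so that they become holomorphic for a compatible structure. Every $J_n$-holomorphic curve then meets the web positively, and in the limit this forces its tangent planes to be $J$-complex.

\begin{remark}
The bending at a crossing is a version, with uniform constants, of a lemma of Gompf \cite[Lem.~2.3]{Gom}. The principle that holomorphic curves in dimension four can be recognized by positivity of intersections goes back to Gromov \cite{Gro} and to Taubes' positive cohomology assignments \cite{TauSW}; see also Cattalani \cite{Cat}. Chakravarthy, Payette and Pinsonnault \cite{CPP} deform a tame structure so that it becomes compatible along one given curve. The new feature of Theorem~\ref{thm:approx} is that it controls \emph{all} curves of bounded area for the new structure.
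\end{remark}

Theorem~\ref{thm:equal} transfers properties in both directions. The first statement below was left open in \cite[\S3.3]{Bei}.

\begin{corollary}\label{cor:properties}\leavevmode
\begin{enumerate}
\item If $(X,\w)$ is a four-dimensional Liouville domain, then $c_k^\tame(X,\w)\leq c_k^\ECH(X,\w)$.
\item If $X$ is closed, then $c_k^\Alt(X,\w)$ is lower semicontinuous in $\w$ for the $C^0$ topology.
\end{enumerate}
\end{corollary}

\subsection{Results on infinite alternative capacities}
A single almost-complex structure can be tamed by a long segment of symplectic forms. Together with Theorem~\ref{thm:equal}, this gives a criterion for infinite capacities that requires neither a complex structure nor an irrational symplectic class.

\begin{maintheorem}\label{thm:line}
Let $(X,\w)$ be an admissible symplectic 4-manifold. Let $\eta$ be a closed 2-form, compactly supported in the interior of $X$, such that $\eta\wedge\eta\not\equiv0$ and
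\[\w+s\eta\quad\text{is symplectic for every }s\in\R.\]
Assume that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The class $[\eta]\in H^2(X,\pd X;\R)$ is a real multiple of an integral class.
\item $X$ is closed, and $\eta(J\cdot,J\cdot)=-\eta$ for some $\w$-tame $J$.
\end{enumerate}
Then $c_k^\Alt(X,\w)=\infty$ for all $k\geq1$.
\end{maintheorem}

Case (b) confirms Beiner's suggestion about K\"ahler surfaces, and does so for the whole open set of taming forms. The first half of the following dichotomy is his Weyl law \cite[Thm.~4]{Bei}.

\begin{corollary}\label{cor:complex}
Let $X$ be a closed connected complex surface and let $\w$ be a symplectic form taming its complex structure. If $b_2^+(X)=1$, then $c_k^\Alt(X,\w)=\sqrt{4k\operatorname{vol}(X,\w)}+O(1)$. If $b_2^+(X)>1$, then $c_k^\Alt(X,\w)=\infty$ for all $k\geq1$.
\end{corollary}

Case (a) can be applied locally. It shows that the answer to Hutchings' finiteness question is negative for Liouville domains too. The corresponding statement for the ECH capacities is in \cite{BeiAnosov}, where the case of the alternative capacities was raised.

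\begin{corollary}\label{cor:Lag}
If a symplectic 4-manifold contains a closed embedded orientable Lagrangian surface of genus at least two, then its alternative ECH capacities are infinite. In particular, this holds for the cotangent disk bundles of such surfaces.
\end{corollary}

We do not determine exactly which manifolds with $b_2^+>1$ have infinite capacities. Remark~\ref{rmk:limits} explains why Theorem~\ref{thm:line} cannot be expected to apply to all of them.

\subsection*{Outline}
Section~\ref{sec:defs} fixes conventions and lists the facts about holomorphic curves that we use. Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:approx}, \ref{thm:equal} and \ref{thm:line}, in that order, and of the corollaries.

\section{Background on capacities and currents}\label{sec:defs}

\subsection{The alternative and tame capacities}
We use the conventions of \cite{HutAlt}. A \emph{Liouville domain} is a compact symplectic 4-manifold $(X,\w)$ such that some primitive of $\w$ restricts to a positive contact form $\lambda$ on $Y=\pd X$. A compact symplectic 4-manifold is \emph{admissible} if each component is either closed or a Liouville domain with non-degenerate Reeb flow. Its completion $\widehat X$ is obtained by attaching the ends $([0,\infty)_s\times Y,d(e^s\lambda))$. We write $\w$ for the extended form as well.

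Let $\cJ^\tame(X,\w)$ be the set of smooth $\w$-tame almost-complex structures on $\widehat X$ which, on the ends, are translation invariant, preserve $\ker\lambda$, and send $\pd_s$ to the Reeb vector field. These are automatically $\w$-compatible on the ends. Let $\cJ(X,\w)$ be the subset of those that are compatible everywhere.

Let $\cM^J(x_1,\dots,x_k)$ be the set of $J$-holomorphic maps $u$ from a finitely punctured compact Riemann surface to $\widehat X$ that are non-constant on each component, are positively asymptotic to Reeb orbits at the punctures, and pass through $x_1,\dots,x_k$. The \emph{energy} $\cE(u)$ is the symplectic area in the closed components of $X$ plus the total action of the asymptotic orbits.

\begin{definition}
For $(X,\w)$ admissible,
\[c_k^\Alt(X,\w)=\sup_{\substack{J\in\cJ(X,\w)\\ x_1,\dots,x_k\in X\text{ distinct}}}\ \inf_{u\in\cM^J(x_1,\dots,x_k)}\cE(u).\]
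The number $c_k^\tame(X,\w)$ is given by the same formula with $\cJ^\tame$ in place of $\cJ$. For a general symplectic 4-manifold, each capacity is the supremum of its values on admissible manifolds that embed symplectically.
\end{definition}

Both sequences are nondecreasing in $k$. Directly from the definition, both satisfy
\begin{equation}\label{eq:union}
c_k(X\sqcup X')=\max_{i+j=k}\big(c_i(X)+c_j(X')\big).
\end{equation}
For a Liouville domain, $c_k^\Alt\leq c_k^\ECH$ \cite{HutAlt}.

\subsection{Curves and currents}
Let $(M,J)$ be an almost-complex 4-manifold. A \emph{proper $J$-holomorphic curve} is a proper $J$-holomorphic map to $M$ from a Riemann surface without boundary, non-constant on each component. The domain may be empty, disconnected or of infinite type. Convergence \emph{as currents} means convergence of the integrals of compactly supported 2-forms. Convergence \emph{as point sets} means local Hausdorff convergence of the images.

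Besides positivity of intersections and basic geometric measure theory \cite{Fed}, we use three known results. Write $D_r\subset\C$ for the open disk of radius $r$.

\begin{enumerate}[label=\textbf{(F\arabic*)},leftmargin=1.3cm]
\item \emph{Local foliations} \cite{Sik}, \cite[\S5]{TauSW}. Given $x\in M$ and a complex line $P\subset T_xM$, there are smooth coordinates $(z,w)\in D_3\times D_3$ centered at $x$ such that the level sets of $w$ are $J$-holomorphic and $\ker dw_x=P$. We call this a \emph{foliated chart}. We take $z$ and $w$ to respect the complex orientations of the leaves and of their normal bundles.
\item \emph{Regularity} \cite{RT,DSS,DW}. A closed, locally integral 2-current whose oriented tangent plane is almost everywhere a complex line is the current of integration over a proper $J$-holomorphic curve. Its support is an embedded surface away from a discrete set.
\item \emph{Compactness} \cite{TauCpt}, \cite[Prop.~1.9]{DW}. If $J_n\to J$ smoothly, then any sequence of proper $J_n$-holomorphic curves with locally bounded area has a subsequence converging, as currents and as point sets, to a proper $J$-holomorphic curve.
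\end{enumerate}

Theorem~\ref{thm:approx} has the same conclusion as (F3), but for structures $J_n$ that do not converge to $J$.

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Webs of holomorphic disks and compatible structures}
Fix an admissible $(X,\w)$ and $J\in\cJ^\tame(X,\w)$. Put $M=\widehat X$ and $Y=\pd X$. Unless stated otherwise, lengths and areas are measured in the $J$-invariant metric
\[g(u,v)=\tfrac12\big(\w(u,Jv)+\w(v,Ju)\big).\]
An oriented tangent plane is \emph{$\kappa$-positive} if $\w(e_1,e_2)\geq\kappa$ for its oriented orthonormal bases. A surface is $\kappa$-positive if all its tangent planes are. Thus $J$-complex lines are $1$-positive.

\begin{lemma}\label{lem:web}
There are countably many foliated charts $(z_a,w_a)$ and a sequence of closed disks
\[S_i=\{w_{a_i}=c_i,\ |z_{a_i}|\leq r_i\},\qquad c_i\in D_1,\quad 1<r_i<2,\]
with the following properties. Here $O_a=\{|z_a|<1,\ |w_a|<1\}$.
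\begin{enumerate}
\item For each $x\in M$, the lines $\ker (dw_a)_x$ with $x\in O_a$ are dense among the complex lines in $T_xM$.
\item For each $a$, the set $\{c_i:a_i=a\}$ is dense in $D_1$.
\item The disks are transverse to each other and to $Y$. No three have a common point, and no point of intersection of two disks lies on $Y$ or on the boundary of a disk.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $m\geq1$, consider the open sets of pairs $(x,P)$ such that $x\in O_a$ and $P$ is within $1/m$ of $\ker(dw_a)_x$. By (F1), as the chart varies these sets cover the bundle of complex tangent lines. Taking a countable subcover for each $m$ gives the first property.

Enumerate the pairs $(a_i,B_i)$ consisting of a chart and a disk $B_i\subset D_1$ with rational center and radius. Suppose $S_1,\dots,S_{i-1}$ have been chosen. By Sard's theorem, almost every $c\in B_i$ is a regular value of the restrictions of $w_{a_i}$ to $Y$ and to these disks. The boundaries of the earlier disks, their intersections with $Y$, and their pairwise intersections are manifolds of dimension at most one. So almost every $c$ also avoids their images under $w_{a_i}$. Let $c_i$ be such a value. The disk $\{w_{a_i}=c_i,\ |z_{a_i}|\leq2\}$ meets the earlier disks in finitely many points, and we choose $r_i$ so that $\pd S_i$ misses them.
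\end{proof}

Two crossing $J$-holomorphic disks need not be holomorphic for any compatible structure. The next lemma removes this obstruction. It is essential that $\kappa$ does not depend on the angle between the disks, since the angles in our web are not bounded below.

\begin{lemma}\label{lem:node}
There is $\kappa\in(0,1]$, depending only on $(X,\w,J)$, such that the following holds. Let $S,S'$ be embedded $J$-holomorphic disks meeting transversely at a point $x\in X$ interior to both. They can be modified in an arbitrarily small neighborhood of $x$, without creating intersections, to embedded $\kappa$-positive disks which near $x$ are $\w$-orthogonal planes in a Darboux chart.
\end{lemma}

\begin{proof}
Let $P=T_xS$ and let $Q$ be its $\w$-orthogonal complement. On $T_xM=Q\oplus P$ we can write
\[J(q,p)=(j_Qq,\ Bq+j_Pp).\]
The complex structures $j_Q$ and $j_P$ are tamed by $\w$, hence compatible with it, since $Q$ and $P$ are two-dimensional. Identify each of $Q,P$ unitarily with $\C$. The pairs $(x,P)$ with $x\in X$ form a compact set, so the resulting Hermitian norm on $T_xM$ is uniformly equivalent to $g$.

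The plane $T_xS'$ is the graph of a real linear map $A:Q\to P$, say $Aq=aq+b\bar q$. A graph is $J$-invariant exactly when $Aj_Q-j_PA=B$. This equation determines $b$ and leaves $a$ free. Hence the graph of $q\mapsto b\bar q$ is also $J$-complex. It is therefore symplectic with positive orientation, which means $|b|<1$. By compactness,
\[|b|^2\leq1-\mu\]
for some $\mu\in(0,1]$ independent of $x$, $S$ and $S'$.

For $t\in[0,1]$, consider the graph of $tA$. Relative to the area form of $Q$, its symplectic area density is
\[1+t^2(|a|^2-|b|^2)\geq\mu+t^2|a|^2.\]
Its Hermitian area density is at most
\[1+t^2(|a|^2+|b|^2)\leq2+t^2|a|^2.\]
The ratio is at least $\mu/2$. Thus all these planes are $2\kappa$-positive for a uniform $\kappa>0$.

Take a Darboux chart identifying a neighborhood of $x$ with a neighborhood of $0$ in $T_xM$, with derivative the identity at $x$. Each disk is locally the graph, over its tangent plane, of a function vanishing to second order. Cutting off these functions at a small scale makes both disks linear near $x$. This change is arbitrarily $C^1$-small, so by transversality it creates no intersections.

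Given $\delta,\rho>0$, there is a smooth $\chi:[0,\infty)\to[0,1]$ which vanishes near $0$, equals $1$ on $[\rho,\infty)$, and satisfies $|r\chi'(r)|\leq\delta$. For $\rho$ small, replace the linear part of $S'$ by the graph of $q\mapsto\chi(|q|)Aq$. The derivative of this map is within $\delta\|A\|$ of $\chi(|q|)A$. So the new disk is $\kappa$-positive when $\delta$ and $\rho$ are small enough, depending on $A$. It meets $P$ only at the origin and agrees with $Q$ near the origin.
\end{proof}

\begin{proposition}\label{prop:Jn}
There are $\kappa'>0$ and a uniformly bounded sequence $J_n\in\cJ(X,\w)$, equal to $J$ on the ends, such that:
\begin{enumerate}
\item Every $J_n$-complex line is $\kappa'$-positive.
\item For $i\leq n$ there is an embedding $\iota_{i,n}:S_i\to M$, within distance $1/n$ of the inclusion, whose image is $J_n$-holomorphic with the orientation coming from $S_i$.
\end{enumerate}
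\end{proposition}

\begin{proof}
The disks $S_1,\dots,S_n$ have finitely many crossings. Apply Lemma~\ref{lem:node} at those in the interior of $X$. Do so in disjoint balls of diameter less than $1/n$ which miss $Y$, the boundaries of the disks, and the disks not involved in the crossing. This gives the embeddings $\iota_{i,n}$. Call their images the \emph{sheets}.

We construct a metric $h$ on $M$ such that:
\begin{enumerate}[label=(\roman*)]
\item at each point of each sheet, the tangent plane is $h$-orthogonal to its $\w$-orthogonal complement;
\item $h=g$ on $[0,\infty)\times Y$;
\item $\Lambda^{-1}g\leq h\leq\Lambda g$, with $\Lambda$ independent of $n$.
\end{enumerate}
These conditions are pointwise and convex in $h$. By a partition of unity, it is enough to satisfy them near each point $x\in M$.

If $x$ lies on no sheet, or lies in $(0,\infty)\times Y$, take $h=g$. In the latter case (i) holds because $J$ is compatible and the sheets are $J$-holomorphic there. In the remaining cases we take
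\[h=g|_P\oplus g|_{P^\w},\]
where $P$ is a $\kappa/2$-positive plane field near $x$ and $P^\w$ is its $\w$-orthogonal complement. Such planes over $X$ form a compact set, which gives (iii). We choose $P$ as follows.

If $x$ is interior to $X$ and lies on one sheet, extend the tangent planes of that sheet. If $x$ is a crossing in the interior of $X$, use the Darboux chart of Lemma~\ref{lem:node} and take the constant field tangent to one sheet; then $P^\w$ is tangent to the other. If $x\in Y$, it lies on only one sheet, which is unmodified near $x$, and we take $P=\ker dw_a$ for the corresponding chart. This field is $J$-complex, so $h=g$ wherever $J$ is compatible. Thus (i) and (ii) hold in every case.

Define $K$ by $\w=h(K\cdot,\cdot)$, and let $J_n=K(-K^2)^{-1/2}$. This is $\w$-compatible, and equals $J$ on the ends by (ii). By (i), $K$ preserves the tangent planes of the sheets, and so does $J_n$. The orientations agree because both are given by $\w$. By (iii), $K$ and $K^{-1}$ are uniformly bounded, which gives the bound on $J_n$ and the constant $\kappa'$.
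\end{proof}

\subsection{Positivity of intersections and limits of curves}
We have no bounds on the derivatives of $J_n$. The following standard monotonicity lemma (compare \cite{Sik}) does not need any.

\begin{lemma}\label{lem:mono}
Given a compact set in $M$ and $\kappa'>0$, there are $c,r_0>0$ with the following property. Let $x$ lie in the compact set and let $r\leq r_0$. Let $u$ be a proper curve through $x$, holomorphic for a structure whose complex lines over $B_r(x)$ are $\kappa'$-positive. Then the area of $u$ in $B_r(x)$ is at least $cr^2$.
\end{lemma}

\begin{proof}
Using finitely many Darboux charts, we may work with the Euclidean metric and the standard form. Let $a(r)>0$ be the area of $u$ in $B_r(x)$. For almost every $r$, this part of the curve is bounded by finitely many loops, of total length $\ell(r)\leq a'(r)$. A loop of length $\ell$ in $\R^4$ bounds symplectic area at most $\ell^2$. Stokes' theorem and uniform positivity therefore give $a\leq C(a')^2$. Hence $(\sqrt a)'\geq(4C)^{-1/2}$ almost everywhere. Since $a$ is nondecreasing, the lemma follows by integration.
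\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Take $J_n$ from Proposition~\ref{prop:Jn}. Let $u_n$ be proper $J_n$-holomorphic curves with locally bounded symplectic area, and let $C_n$ be their images.

\medskip\noindent\emph{Step 1: the limit current.}
The curves are $\kappa'$-positive, so their $g$-areas are locally bounded. By the Federer--Fleming compactness theorem, a subsequence converges to a closed, locally integral current $T$. Pass to a further subsequence so that $C_n$ converges as point sets to a closed set $Z$. Clearly $\spt T\subset Z$.

Conversely, let $x\in Z$ and let $r$ be small. Take $0\leq f\leq1$ supported in $B_{2r}(x)$ and equal to $1$ on $B_r(x)$. For large $n$, the curve $C_n$ meets $B_{r/2}(x)$. By Lemma~\ref{lem:mono},
\[T(f\w)=\lim_{n\to\infty}\int u_n^*(f\w)\geq\kappa'c\,r^2/4.\]
So the mass measure of $T$ has a locally uniform positive lower density at every point of $Z$. It follows that $Z=\spt T$, and that the Hausdorff measure $\cH^2$ of $Z$ is locally finite.

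The current $T$ is given by a rectifiable set $R\subset Z$, an integer multiplicity $\theta\geq1$, and an oriented approximate tangent plane $\tau(y)$, defined for $\cH^2$-almost every $y\in R$.

\medskip\noindent\emph{Step 2: the limit meets the leaves positively.}
Fix one of the charts $(z,w)=(z_a,w_a)$. Let $j(y)$ be the signed Jacobian of $dw$ on $\tau(y)$. We claim that
\begin{equation}\label{eq:jac}
j(y)\geq0\quad\text{for $\cH^2$-almost every }y\in R\cap O_a.
\end{equation}

Consider pairs of open disks $D,B$ with rational centers and radii, and with closures in $D_1$. Call $(D,B)$ \emph{good} if $Z$ misses $\pd D\times\overline B$. For a good pair, a fixed neighborhood of $\pd D\times\overline B$ misses $C_n$ for all large $n$. Then
\[w\circ u_n:u_n^{-1}(D\times B)\longrightarrow B\]
is proper. Its degree $m_n$ is the intersection number of $u_n$ with $\overline D\times\{c\}$, for any $c\in B$.

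By Lemma~\ref{lem:web}, there is an index $i$ with $a_i=a$ and $c_i\in B$. For large $n$, the disk $\overline D\times\{c_i\}$ is homotopic to its image under $\iota_{i,n}$ through disks whose boundaries miss $C_n$. That image is $J_n$-holomorphic. It shares no open piece with $C_n$: otherwise, by unique continuation, the closed set $C_n$ would contain its boundary. Positivity of intersections now gives $m_n\geq0$.

Let $\beta\geq0$ be a 2-form compactly supported in $B$. Since $Z$ and the $C_n$ stay away from $\pd D\times\overline B$, convergence of currents gives
\[T(1_{D\times B}\,w^*\beta)=\lim_{n\to\infty}m_n\int_B\beta\geq0.\]
As $\beta$ is arbitrary, the area formula shows that
\begin{equation}\label{eq:slice}
\sum_{y\in R\cap(D\times\{c\})}\theta(y)\operatorname{sign}j(y)\geq0\qquad\text{for almost every }c\in B.
\end{equation}

There are only countably many good pairs. Also, since $\cH^2$ is locally finite on $Z$, Eilenberg's inequality shows that $Z\cap(\overline{D_1}\times\{c\})$ is finite for almost every $c$. So for almost every $c\in D_1$, this set is finite, $j$ is defined at its points in $R$, and \eqref{eq:slice} holds for every good pair with $c\in B$.

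Fix such a $c$ and a point $y\in R\cap(D_1\times\{c\})$. Choose $D\ni z(y)$ so that $y$ is the only point of $Z$ in $\overline D\times\{c\}$. Since $Z$ is closed, $(D,B)$ is good for a small enough $B\ni c$. Then \eqref{eq:slice} says $j(y)\geq0$. Thus almost every level set of $w$ misses $\{j<0\}\cap O_a$. By the area formula, the integral of $|j|$ over this set is zero. This proves \eqref{eq:jac}.

\medskip\noindent\emph{Step 3: the tangent planes are complex.}
There are countably many charts, so at almost every $y\in R$ the inequality \eqref{eq:jac} holds for all charts with $y\in O_a$. Meeting $\tau(y)$ transversely and negatively is an open condition on a complex line. By the first property in Lemma~\ref{lem:web}, no $J$-complex line in $T_yM$ satisfies it.

Suppose $\tau(y)$ is not $J$-invariant. Then an oriented basis of it is a complex basis of $T_yM$, with complex coordinates $(\zeta_1,\zeta_2)$. The complex linear function $\zeta_2+i\zeta_1$ restricts on $\tau(y)=\R^2$ to $(t_1,t_2)\mapsto t_2+it_1$, which reverses orientation. Its kernel is a complex line meeting $\tau(y)$ negatively, a contradiction. So $\tau(y)$ is a complex line. It has the complex orientation, since otherwise every other complex line would meet it negatively.

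By (F2), $T$ is a proper $J$-holomorphic curve, and its image is $Z$.
\end{proof}

\begin{remark}
Integrality is essential in this argument. The form $\w$ defines a closed positive $(1,1)$-current for every $J_n$, but it is not of type $(1,1)$ for $J$ unless $J$ is compatible. So Theorem~\ref{thm:approx} is false with closed positive currents in place of curves.
\end{remark}

\subsection{Cylindrical ends and equality of the capacities}
For a Liouville domain, we must check that the limit in Theorem~\ref{thm:approx} is a curve of the kind allowed in the definition of the capacities. The genus bound below follows Hutchings' proof of monotonicity \cite[\S3]{HutAlt}.

\begin{lemma}\label{lem:type}
Let $X$ be a non-degenerate Liouville domain, and let $J_n$ be as above. Suppose $u_n\in\cM^{J_n}(x_1,\dots,x_k)$ and $\limsup\cE(u_n)\leq L<\infty$. Then there is $v\in\cM^J(x_1,\dots,x_k)$ with $\cE(v)\leq L$.
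\end{lemma}

\begin{proof}
Replacing $u_n:\Sigma_n\to M$ by its underlying simple curve does not increase the energy, so we assume it is simple. By non-degeneracy there are finitely many orbit sets of action at most $L+1$. We may therefore assume that all $u_n$ are asymptotic to one orbit set $\alpha$, and that $\cE(u_n)\leq L$. Stokes' theorem gives, for regular $s\geq0$,
\begin{equation}\label{eq:stokes}
\int_{u_n^{-1}(\{s\}\times Y)}u_n^*\lambda\leq L,\qquad
\int_{u_n^{-1}([0,\infty)\times Y)}u_n^*d\lambda\leq L.
\end{equation}
It also shows that the symplectic area below the level $s$ is at most $e^sL$. On the ends, the area form of a curve for the translation invariant metric is $ds\wedge\lambda+d\lambda$, and both terms are non-negative on the curve. So the cylindrical area in each slab $[s,s+1]\times Y$ is at most $2L$.

By Theorem~\ref{thm:approx}, a subsequence converges to a proper $J$-holomorphic curve through $x_1,\dots,x_k$. Let $v:\Sigma\to M$ be its underlying simple curve. The bounds \eqref{eq:stokes} and the area bound pass to $v$.

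\medskip\noindent\emph{The genus of $\Sigma_n$ is bounded.}
Let $N\subset Y$ be a thin open tubular neighborhood of the Reeb orbits of action at most $L$. There is $\ep>0$ with the following property: if $s\geq1$ and $u_n$ has $d\lambda$-area less than $\ep$ in $[s-1,s+2]\times Y$, then its part in $[s,s+1]\times Y$ lies in $[s,s+1]\times N$. Otherwise, translating and applying (F3), we would get a curve in $(-1,2)\times Y$ which has zero $d\lambda$-area and leaves $(-1,2)\times N$. But such a curve is a union of trivial cylinders \cite[\S9]{HutIneq}, over orbits of action at most $L$.

Represent each class in a basis of $H^2(X;\R)$ by a closed form $\sigma$ on $M$ which, on the ends, is pulled back from a form on $Y$ vanishing on $N$. At most $3L/\ep$ of the slabs $[m,m+1]\times Y$, with $m\geq1$ an integer, contribute to $\int u_n^*\sigma$. The area in each of them is bounded, as is the $g$-area below the level $s=1$. So $\int u_n^*\sigma$ is bounded. Hence the relative classes $[u_n]\in H_2(X,\alpha)$ lie in a finite set.

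The relative adjunction formula and the writhe bound \cite[Prop.~4.9, Lem.~4.20]{HutInd} bound $\chi(\Sigma_n)$ from below in terms of $\alpha$ and $[u_n]$. Every component has a puncture, so the number of components is bounded. Thus the total genus of $\Sigma_n$ is at most some $G$.

\medskip\noindent\emph{The genus of $\Sigma$ is at most $G$.}
Let $\Sigma'\subset\Sigma$ be the interior of a compact subsurface that avoids the singular points of $v$. Let $\pi:V\to\Sigma'$ be a thin tubular neighborhood of $v(\Sigma')$. For large $n$, convergence of point sets shows that $\pi\circ u_n:u_n^{-1}(V)\to\Sigma'$ is proper. Convergence of currents shows that it has positive degree over each component. Pull back closed compactly supported 1-forms by this map and extend them by zero. On each component this multiplies the intersection pairing by the degree, so it preserves the rank of the pairing. Therefore $\Sigma'$ has genus at most $G$, and so does $\Sigma$.

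\medskip\noindent\emph{The ends of $\Sigma$ are punctures.}
By exactness, $\Sigma$ has no closed component. On the ends, $s\circ v$ is subharmonic and nowhere locally constant. So for $\rho>0$, it is unbounded on each component of $\{s\circ v>\rho\}$. By Lemma~\ref{lem:mono} and translation invariance, each such component has a definite amount of cylindrical area in $[\rho+1,\rho+2]\times Y$. Their number is therefore bounded independently of $\rho$. Hence $\Sigma$ has finitely many components and ends, and finite genus. In particular each end is an annulus.

The Dirichlet integral of $s\circ v$ over $\{0\leq s\circ v\leq\rho\}$ equals the integral of $v^*(ds\wedge\lambda)$, which is at most $L\rho$. So on each annular end, the Dirichlet integral of $\min(1,\rho^{-1}s\circ v)$ tends to zero as $\rho\to\infty$. This function equals $1$ near infinity and tends to $0$ on the inner boundary. The annulus therefore has infinite modulus and is a punctured disk.

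By \eqref{eq:stokes}, $v$ has finite Hofer energy. It is thus asymptotic to a Reeb orbit at each puncture \cite{HWZ}, and \eqref{eq:stokes} gives $\cE(v)\leq L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
By the definitions and \eqref{eq:union}, we may assume $X$ is admissible and connected. Since $c_k^\Alt\leq c_k^\tame$, we may also assume that $L=c_k^\Alt(X,\w)$ is finite. Fix $J\in\cJ^\tame(X,\w)$ and distinct points $x_1,\dots,x_k\in X$, and take $J_n$ as above. Each $J_n$ is compatible, so there is
\[u_n\in\cM^{J_n}(x_1,\dots,x_k)\quad\text{with}\quad\cE(u_n)\leq L+1/n.\]
If $X$ is closed, Theorem~\ref{thm:approx} gives a closed $J$-holomorphic curve through the points, of area at most $L$. If $X$ is a Liouville domain, Lemma~\ref{lem:type} gives a curve in $\cM^J(x_1,\dots,x_k)$ of energy at most $L$. Hence $c_k^\tame(X,\w)\leq L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:properties}]
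The first statement follows from Theorem~\ref{thm:equal} and the inequality $c_k^\Alt\leq c_k^\ECH$. For the second, let $\w_m\to\w$ uniformly. Fix $J\in\cJ(X,\w)$, points $x_1,\dots,x_k$, and $\ep\in(0,1)$. For large $m$ we have $\w_m\geq(1-\ep)\w$ on $J$-complex lines. So $\w_m$ tames $J$, and
\[c_k^\Alt(X,\w_m)=c_k^\tame(X,\w_m)\geq(1-\ep)\inf_{u\in\cM^J(x_1,\dots,x_k)}\int u^*\w.\]
Take the lower limit in $m$, then the supremum over $J$ and the points, and let $\ep\to0$.
\end{proof}

\subsection{Lines of symplectic forms and infinite capacities}
The idea of the proof of Theorem~\ref{thm:line} is to make the integral of $\eta$ over a curve through a given point positive, but too small to be a period. In the K\"ahler case, the use of a closed form that is non-negative on holomorphic curves is due to Lee and Parker \cite{LP}, and it was applied to the tame capacities in \cite{Bei}.

We first recall S\'evennec's interpolation between tame structures (see \cite[Prop.~2.1]{MNW}). Let $I_0,I_1$ be complex structures on a vector space, both tamed by $\w$. Then $I_0+I_1$ is invertible, and $A=(I_0+I_1)^{-1}(I_0-I_1)$ satisfies
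\[AI_0=-I_0A,\qquad I_1(1+A)=(1+A)I_0.\]
For $t\in[0,1]$ put $I_t=(1+tA)I_0(1+tA)^{-1}$. For any 2-form $\sigma$ and $v=(1+tA)u$,
\begin{equation}\label{eq:interp}
\sigma(v,I_tv)=\sigma(u,I_0u)+t\big(\sigma(Au,I_0u)-\sigma(u,I_0Au)\big)-t^2\sigma(Au,I_0Au).
\end{equation}
The right side equals $\sigma((1+tA)u,(1+tA)I_0u)$, and $1+A=2(I_0+I_1)^{-1}I_0$ is invertible. If $\sigma$ is non-negative on $I_0$-complex lines, the right side is concave in $t$. Taking $\sigma=\w$ shows that $1+tA$ is indeed invertible and that $I_t$ is $\w$-tame. More generally:
\begin{equation}\label{eq:convex}
\begin{gathered}
\text{if $\sigma\geq0$ on $I_0$-complex lines and $\sigma>0$ on $I_1$-complex lines,}\\
\text{then $\sigma>0$ on $I_t$-complex lines for $0<t\leq1$.}
\end{gathered}
\end{equation}
Taking $t$ to be a cutoff function, we can patch local almost-complex structures while keeping any given taming forms.

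\begin{lemma}\label{lem:linear}
Let $\w,\eta$ be 2-forms on $\R^4$ such that $\w+s\eta$ is non-degenerate for all $s\in\R$, and let $\ep>0$. There is an $\w$-tame complex structure on whose complex lines $|\eta|<\ep\w$. If $\eta\wedge\eta\neq0$, there is also one on whose complex lines $0<\eta<\ep\w$.
\end{lemma}

\begin{proof}
Orient $\R^4$ by $\w$. The polynomial $(\w+s\eta)^2$ is positive for all $s$, so $\eta^2\geq0$.

Suppose $\eta^2=0$. Then $\w\wedge\eta=0$. So either $\eta=0$ or $\ker\eta$ is a Lagrangian plane. In the latter case there are symplectic coordinates with $\eta=dq_1\wedge dq_2$. The compatible structure with metric $m|dq|^2+m^{-1}|dp|^2$ works for large $m$.

Suppose $\eta^2>0$. Then $\w$ and $\eta$ span a positive definite plane for the wedge product, so both are self-dual for some inner product. Each unit self-dual form $e$ determines an orthogonal complex structure $I_e$. With a suitable normalization, $\sigma(v,I_ev)=\langle\sigma,e\rangle|v|^2$ for all self-dual $\sigma$. Let $e$ point along the component of $\w$ orthogonal to $\eta$. Then $I_e$ is $\w$-tame, and $\eta$ vanishes on its complex lines. Tilting $e$ slightly toward $\eta$ gives the second statement.
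\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Choose $p\in X$ with $(\eta\wedge\eta)_p\neq0$, and fix $L>0$. We will find a tame structure with no curve of energy at most $L$ through $p$. As $L$ is arbitrary, this gives $c_1^\tame=\infty$, and Theorem~\ref{thm:equal} finishes the proof. In case (a), rescale $\eta$ so that its class is integral.

By Lemma~\ref{lem:linear} and continuity, there is an $\w$-tame structure $J_B$ on a ball $B\subset\operatorname{int}X$ around $p$ such that
\[0<\eta<\frac{\w}{2L}\quad\text{on $J_B$-complex lines.}\]
Let $B'\subset B$ be a smaller closed ball around $p$. By Lemma~\ref{lem:mono}, there is $m>0$ such that for any structure equal to $J_B$ on $B'$, every proper holomorphic curve $u$ through $p$ satisfies
\[\int_{u^{-1}(B')}u^*\eta\geq m.\]

\emph{Case} (a). Choose $0<\ep<m/L$, and consider the forms
\[\sigma_1=\ep\w+\eta,\qquad\sigma_2=\frac{\w}{2L}-\eta.\]
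Both tame $J_B$. Near the ends, where $\eta=0$, both tame any element of $\cJ(X,\w)$. By Lemma~\ref{lem:linear}, every point of $X$ has a neighborhood carrying a structure tamed by both. Patching finitely many of these by \eqref{eq:convex}, we obtain a structure $J$ tamed by $\sigma_1$ and $\sigma_2$, equal to $J_B$ on $B'$, and of the required form on the ends. Since $\sigma_1+\sigma_2$ is a positive multiple of $\w$, we have $J\in\cJ^\tame(X,\w)$.

Suppose $u\in\cM^J(p)$ has energy at most $L$. Its symplectic area in $X$ is then at most $L$, and so
\[0<m-\ep L\leq\int u^*\eta\leq\frac12.\]
But $\int u^*\eta$ is the pairing of $[\eta]$ with a class in $H_2(X,\pd X;\Z)$, so it is an integer. This is a contradiction.

\emph{Case} (b). The form $\eta$ vanishes on $J$-complex lines. Let $f:X\to[0,1]$ be a smooth function supported in $B$ with $f(p)=1$. For $t\in(0,1]$, let $J^t$ be the interpolation from $J$ to $J_B$ with parameter $tf$. Then $J^t$ is $\w$-tame, and $J^t\to J$ smoothly as $t\to0$. By \eqref{eq:convex}, $\eta$ is non-negative on all $J^t$-complex lines and positive on those near $p$. Hence
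\begin{equation}\label{eq:pos}
\int u^*\eta>0\quad\text{for every }u\in\cM^{J^t}(p).
\end{equation}

Suppose that for every $t$ there is such a curve with area at most $L$. By (F3), along a sequence $t\to0$ these curves converge as currents to a $J$-holomorphic curve. Their classes in $H_2(X;\R)$ converge and lie in a lattice, so they eventually equal the class of the limit. The integral of $\eta$ over the limit is zero, which contradicts \eqref{eq:pos}.
\end{proof}

\begin{remark}\label{rmk:class}
Suppose in case (b) that $J$ is $\w$-compatible, as for a K\"ahler surface. Then $\w\wedge\eta=0$. On the other hand, any $J^t$-compatible form $\w'$ has $\int_X\w'\wedge\eta>0$. So $J^t$ is tamed by $\w$, but is compatible with no form cohomologous to $\w$.
\end{remark}

\subsection{Complex surfaces and Lagrangians of higher genus}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
The case $b_2^+=1$ is \cite[Thm.~4]{Bei}. For a compact complex surface, $b_2^+$ equals $2p_g$ or $2p_g+1$ \cite[Ch.~IV]{BHPV}. So if $b_2^+>1$, there is a non-zero holomorphic 2-form. Its real part $\eta$ is closed, satisfies $\eta(J\cdot,J\cdot)=-\eta$, and has $\eta\wedge\eta>0$ wherever it is non-zero. Every form $\w+s\eta$ tames $J$ and is therefore symplectic. Case (b) of Theorem~\ref{thm:line} applies.
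\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lag}]
By the Weinstein neighborhood theorem, it suffices to treat the cotangent disk bundle $X=\{r\leq r_0\}\subset T^*\Sigma$ of an oriented hyperbolic surface, where $r$ is the norm of a covector. This is a non-degenerate Liouville domain.

The unit cotangent bundle has a coframe $\lambda,\mu,\alpha$, where $\lambda$ is the contact form and $\alpha$ is the connection form, with
\[d\lambda=\alpha\wedge\mu,\qquad d\mu=-\alpha\wedge\lambda,\qquad d\alpha=\lambda\wedge\mu.\]
Off the zero section, $\w=d(r\lambda)=dr\wedge\lambda+r\,\alpha\wedge\mu$. Let $f(r)$ be nonincreasing, equal to $1$ near $0$ and equal to $0$ near $r_0$. Put
\[\eta=d(f\alpha)=f'\,dr\wedge\alpha+f\,\lambda\wedge\mu.\]
Near the zero section this is the pullback of the area form of $\Sigma$. So $\eta$ extends to a closed form with compact support in the interior of $X$. We compute
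\[\w\wedge\eta=0,\qquad\eta\wedge\eta=-\frac{ff'}{r}\,\w\wedge\w\geq0.\]
Thus $\w+s\eta$ is symplectic for all $s$, and $\eta\wedge\eta\not\equiv0$. Since $H^2(X,\pd X;\R)$ is one-dimensional, case (a) of Theorem~\ref{thm:line} applies.
\end{proof}

\begin{remark}\label{rmk:limits}
Let $X$ be closed and let $\eta$ be as in Theorem~\ref{thm:line}. If $A\neq0$ has non-zero Gromov--Taubes invariant, then deformation invariance gives $[\w+s\eta]\cdot A>0$ for all $s$. Hence $[\eta]\cdot A=0$, while $[\eta]^2>0$. So the theorem says nothing about a manifold in which no class of positive square is orthogonal to all such $A$.
\end{remark}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Bei26a]{BeiAnosov} G. Beiner, Infinite ECH capacities and Anosov flows, arXiv:2606.28316 (2026).

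\bibitem[Bei26b]{Bei} G. Beiner, The ECH and alternative ECH capacities of closed symplectic 4-manifolds, arXiv:2608.19042 (2026).

\bibitem[Cat24]{Cat} S. Cattalani, Positivity of intersections and tameness of almost complex 4-manifolds, arXiv:2401.17381 (2024).

\bibitem[CPP24]{CPP} P. Chakravarthy, J. Payette and M. Pinsonnault, $J$-tamed inflation via tame to compatible deformations, arXiv:2403.19110 (2024).

\bibitem[DSS20]{DSS} C. De Lellis, E. Spadaro and L. Spolaor, Regularity theory for 2-dimensional almost minimal currents III: Blowup, J. Differential Geom. \textbf{116} (2020), 125--185.

\bibitem[DW21]{DW} A. Doan and T. Walpuski, Castelnuovo's bound and rigidity in almost complex geometry, Adv. Math. \textbf{379} (2021), 107550.

\bibitem[Fed69]{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[Gom95]{Gom} R. Gompf, A new construction of symplectic manifolds, Ann. of Math. \textbf{142} (1995), 527--595.

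\bibitem[Gro85]{Gro} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[HWZ96]{HWZ} H. Hofer, K. Wysocki and E. Zehnder, Properties of pseudoholomorphic curves in symplectisations I: Asymptotics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 337--379.

\bibitem[Hut02]{HutIneq} M. Hutchings, An index inequality for embedded pseudoholomorphic curves in symplectizations, J. Eur. Math. Soc. \textbf{4} (2002), 313--361.

\bibitem[Hut09]{HutInd} M. Hutchings, The embedded contact homology index revisited, CRM Proc. Lecture Notes \textbf{49} (2009), 263--297.

\bibitem[Hut22]{HutAlt} M. Hutchings, An elementary alternative to ECH capacities, Proc. Natl. Acad. Sci. USA \textbf{119} (2022), no.~35; arXiv:2201.03143.

\bibitem[Hut26]{Hut26} M. Hutchings, Elementary spectral invariants and three-dimensional Reeb dynamics, arXiv:2605.12958 (2026).

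\bibitem[LP07]{LP} J. Lee and T. H. Parker, A structure theorem for the Gromov--Witten invariants of K\"ahler surfaces, J. Differential Geom. \textbf{77} (2007), 483--513.

\bibitem[MNW13]{MNW} P. Massot, K. Niederkr\"uger and C. Wendl, Weak and strong fillability of higher dimensional contact manifolds, Invent. Math. \textbf{192} (2013), 287--373.

\bibitem[OAI26]{OAI} OpenAI, Taming implies compatibility on four-manifolds, preprint (2026), \url{github.com/openai/math}.

\bibitem[RT09]{RT} T. Rivi\`ere and G. Tian, The singular set of 1-1 integral currents, Ann. of Math. \textbf{169} (2009), 741--794.

\bibitem[Sik94]{Sik} J.-C. Sikorav, Some properties of holomorphic curves in almost complex manifolds, in \emph{Holomorphic curves in symplectic geometry}, Progr. Math. \textbf{117}, Birkh\"auser, 1994, 165--189.

\bibitem[Tau96]{TauSW} C. H. Taubes, $\mathrm{SW}\Rightarrow\mathrm{Gr}$: from the Seiberg--Witten equations to pseudo-holomorphic curves, J. Amer. Math. Soc. \textbf{9} (1996), 845--918.

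\bibitem[Tau98]{TauCpt} C. H. Taubes, The structure of pseudo-holomorphic subvarieties for a degenerate almost complex structure and symplectic form on $S^1\times B^3$, Geom. Topol. \textbf{2} (1998), 221--332.

\end{thebibliography}
\end{document}
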